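\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\om}{\omega_\beta^\vee}

\title[Poincar\'e Series and Geodesic Tubes]{Poincar\'e Series of Affine Weyl Groups and Geodesic Tubes: a Uniform Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang and Yu expressed the alternating product of the Poincar\'e series
of the parabolic subgroups of an affine Weyl group as a product over
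geodesic tubes. Their proof ends by comparing two tables, type by type.
We give a short proof that does not use the classification: both sides
are read off from one finite chain complex, filtered in two ways. The
same argument proves the Hecke-algebra-valued identity conjectured by
Kang and McCallum in every type. It was previously known in rank two
and in types $\widetilde A$ and $\widetilde C$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a reduced irreducible root system of rank $n$, with simple
roots $B$, Weyl group $W^f$ and affine Weyl group $(W,S)$. Let $H$ be
the Hecke algebra of $(W,S)$ over a commutative ring $A\supset\Q$, with
parameter $q\in A^\times$ and standard basis $\{e_w\}$. A subset $Y$ of
$W$ has the Poincar\'e series
\[
p_Y=\sum_{w\in Y}u^{\ell(w)}\in\Z[[u]],\qquad
P_Y=\sum_{w\in Y}e_wu^{\ell(w)}\in H[[u]].
\]
Our subject is the alternating product of these series over the
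parabolic subgroups $W_I$, $I\subseteq S$.

The question comes from graphs. In type $\widetilde A_1$, with
$S=\{s_0,s_1\}$, one has
\[
P_W=P_{W_{\{s_1\}}}\,(1-e_{s_0s_1}u^2)^{-1}\,P_{W_{\{s_0\}}}.
\]
Hashimoto \cite{Ha} identified the determinant of the middle factor, on
the edges of a finite quotient of the Bruhat--Tits tree, with the Ihara
zeta function. Hoffman \cite{Hof} asked for an analogue in higher rank.
Kang and McCallum \cite{KM} found one in rank two. They also computed,
for each type, positive integers $d_1,\dots,d_n$ such that
\begin{equation}\label{KM}
\prod_{I\subseteq S}p_{W_I}^{(-1)^{|S\smallsetminus I|}}
=\prod_{i=1}^n\frac1{1-u^{d_i}},
\end{equation}
and conjectured that the factors on the right come from geodesic tubes.

We recall the terminology of \cite{KY}. Let $\beta\in B$, let $\om$ be
its fundamental coweight, and let $v\in W^f\om$. A \emph{geodesic tube}
of type $\beta$ and direction $v$ is a component of the complement of
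the walls parallel to $v$. The elements of $W$ that preserve the tube
and have no fixed point form, with the identity, an infinite cyclic
group. The generator that moves in the direction $v$ is the
\emph{canonical generator}. It is called a \emph{straight generator} if
it is straight, that is, if $\ell(w^N)=N\ell(w)$ for all $N\ge0$. With
$\rho$ the half-sum of the positive roots, put
\[
\kappa_\beta=\frac{(\om,\beta^\vee)}{(\om,\om)},\qquad
d_\beta=\kappa_\beta\,\langle2\rho,\om\rangle .
\]
The main theorem of Kang and Yu \cite[Theorem~1.3]{KY} is the following.

\begin{theorem}\label{main1}
For each $\beta\in B$, some geodesic tube of type $\beta$ has a straight
generator $w_\beta$, and $\ell(w_\beta)=d_\beta$. With
$\bbT_\beta=\{w_\beta^N:N\ge0\}$, we have
\[
\prod_{I\subseteq S}p_{W_I}^{(-1)^{|S\smallsetminus I|}}
=\prod_{\beta\in B}p_{\bbT_\beta}.
\]
In particular, $\{d_\beta\}_{\beta\in B}=\{d_1,\dots,d_n\}$ as multisets.
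\end{theorem}

The proof in \cite{KY} has three parts. The generators come from the
theory of semisimple isometries and a criterion of He and Nie \cite{HN}.
The left side is taken from \cite{KM}, where it is evaluated in each
type by Macdonald's formulas. The numbers $d_\beta$ are then computed
from tables of inverse Cartan matrices, and the two lists are seen to
agree.

Our proof uses none of these results and evaluates neither side. It
needs only basic facts about alcoves and the formal rules for the
torsion of a chain complex. For Theorem~\ref{main1}, this torsion is the
ordinary determinant of an exact complex of vector spaces. The same
argument also gives the Hecke-algebra-valued identity.

\begin{theorem}\label{main2}
For every $\Phi$ and every choice of the straight generators $w_\beta$,
\[
\prod_{I\subseteq S}P_{W_I}^{(-1)^{|S\smallsetminus I|}}
=\prod_{\beta\in B}P_{\bbT_\beta}
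\qquad\text{in }\ (H[[u]]^\times)^{\rm ab}.
\]
\end{theorem}

This is \cite[Conjecture~1.2]{KY}, which goes back to \cite{KM}. It was
proved in rank two in \cite{KM}, and in types $\widetilde A$ and
$\widetilde C$ in \cite[Theorem~1.4]{KY}, each time by an explicit
length-preserving factorization of $W$. We neither need nor obtain such
a factorization.

Let $X$ be a finite quotient of the building of a split, simple, simply
connected group, as in \cite[\S4.2]{KY}. By \cite[Theorem~1.5]{KY}, the
zeta function $Z_X^{(\beta)}(u)$ counting circular geodesic tubes of
type $\beta$ is the determinant of $P_{\bbT_\beta}$ on the space
$\mathbb C({\rm Ch}(X))$ of functions on chambers. Taking determinants
in Theorem~\ref{main2} gives the following consequence, which is the
only place where we use a result of \cite{KY}.

\begin{corollary}
In every type,
\[
\prod_{\beta\in B}Z_X^{(\beta)}(u)=\prod_{I\subseteq S}
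\det\bigl(P_{W_I}\mid\mathbb C({\rm Ch}(X))\bigr)^{(-1)^{|S\smallsetminus I|}}.
\]
\end{corollary}

The idea of the proof is to consider pairs $(x,y)$ of a point of the
apartment and a velocity, such that $x+\varepsilon y$ lies in an alcove
for small $\varepsilon>0$. Modulo $W$, these pairs fall into finitely
many cells. Sorting the cells by the position $x$ produces the series
$P_{W_I}$. Sorting them by the velocity $y$ produces one torus for each
face of the Weyl chamber. A torus of dimension at least two has trivial
torsion, so only the $n$ circles contribute. These circles are the
geodesic tubes modulo their generators.

Several ingredients are borrowed. The central line of a tube and the
formula for $d_\beta$ are from \cite{KY}, and the choice of an alcove on
that line is the idea of \cite{HN}. The space of pairs is the complement
of the complexified arrangement, and our complex is a refinement of the
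dual of Salvetti's complex \cite{Sal}, by product cells of the kind used
in \cite{BZ}. The cocycle in \S\ref{velocity} is the alcove-walk
construction of Bernstein elements \cite{Go}. Torsion was applied to the
Ihara identity in \cite{Hof}, which inspired the cohomological proof of
a different zeta identity, for ${\rm PGL}_n$, in \cite{KY2}.

Section~2 collects the algebra. Section~3 constructs the straight
generators. Section~4 defines the complex, and Section~5 computes with
it and proves both theorems.

\section{Logarithmic Derivatives and Torsion}

From now on, $H$ denotes either the Hecke algebra or the ring $\Q$ with
$e_w=1$ for all $w$. In the second case $P_Y=p_Y$, and this case
suffices for Theorem~\ref{main1}. In both cases the $e_w$ are units, the
$e_s$ generate $H$ as an algebra, and $e_xe_y=e_{xy}$ whenever
$\ell(xy)=\ell(x)+\ell(y)$.

\subsection{Definitions}

Put $R=H(\!(u)\!)$ and $T_w=e_wu^{\ell(w)}$. A \emph{monomial} is an
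element $au^j$ with $a\in H^\times$ and $j\in\Z$. Let $\bar H=H/[H,H]$,
where $[H,H]$ is the additive span of the elements $ab-ba$. For
$M\in{\rm GL}_m(R)$ define
\[
\delta(M)={\rm tr}\Bigl(M^{-1}u\frac{dM}{du}\Bigr)\in\bar H(\!(u)\!)/\bar H .
\]
This is a form of the Dennis trace. By the Leibniz rule and the
cyclicity of the trace, $\delta(MN)=\delta(M)+\delta(N)$. Since we
discard constant terms, $\delta$ vanishes on monomials. In particular it
is defined on $K_1(R)/\{\pm1\}$.

A \emph{complex} is a bounded chain complex of free left modules of
finite rank, with a basis given up to order and signs. An
\emph{equivalence} is a quasi-isomorphism of complexes, hence a homotopy
equivalence. An equivalence $f$ over $R$ has a Whitehead torsion in
$K_1(R)/\{\pm1\}$, and we write $\tau(f)$ for its image under $\delta$.
For acyclic $E$ put $\tau(E)=\tau(0\to E)$. We use the following
standard rules \cite[\S3]{Mi}, \cite[Chapter~2]{Lu}.
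\begin{enumerate}
\item[(T1)] An isomorphism with matrix $M_i$ in degree $i$ has torsion
$\sum_i(-1)^i\delta(M_i)$. For $a\in R^\times$, the complex
$R\xrightarrow{a}R$ in degrees $i+1,i$ has torsion $(-1)^i\delta(a)$.
\item[(T2)] Homotopic equivalences have the same torsion, and
$\tau(fg)=\tau(f)+\tau(g)$.
\item[(T3)] Suppose that $f$ respects finite filtrations by subcomplexes
spanned by basis elements, and is an equivalence on each graded piece.
Then $f$ is an equivalence, and $\tau(f)$ is the sum of the torsions on
the graded pieces.
\item[(T4)] Whitehead torsion commutes with extension of scalars. In
particular, an equivalence defined over $\Z$ has torsion $0$.
\end{enumerate}

\subsection{The torsion of a torus}

The next lemma is the classical computation for tori.

\begin{lemma}\label{torus}
Let $\Lambda\simeq\Z^r$, and let $\theta:\Lambda\to R^\times$ be a
homomorphism whose values are monomials, not all of degree $0$. Let $K$
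be a complex over $\Z[\Lambda]$ whose only homology is the trivial
module $\Z$ in degree $n$. Then $R\otimes_\theta K$ is acyclic. Its
torsion is $0$ if $r\ge2$, and is $(-1)^n\delta(1-\theta(\lambda))$ if
$\Lambda=\langle\lambda\rangle$.
\end{lemma}

\begin{proof}
Choose a basis $\lambda_1,\dots,\lambda_r$ of $\Lambda$ with
$\theta(\lambda_1)$ of nonzero degree, so that $1-\theta(\lambda_1)$ is
a unit. The complex $K$ is equivalent to any finite free resolution of
$\Z$ shifted up by $n$. Take the Koszul complex $K'$ of
$1-\lambda_1,\dots,1-\lambda_r$.

The Whitehead torsion of the equivalence is represented by an invertible
matrix $M$ over $\Z[\Lambda]$, whose determinant lies in
$\Z[\Lambda]^\times=\pm\Lambda$. The ring $\theta(\Z[\Lambda])$ is
commutative and stable under $u\,d/du$, so Jacobi's formula gives
$\delta(\theta(M))=\delta(\theta(\det M))=0$. We may therefore replace
$K$ by $K'$.

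Filter $R\otimes_\theta K'$ by the number $j$ of Koszul generators other
than the first. The $j$-th piece consists of $\binom{r-1}{j}$ copies of
$R\xrightarrow{1-\theta(\lambda_1)}R$ in degrees $n+j+1,n+j$. The lemma
follows, since $\sum_j(-1)^j\binom{r-1}{j}$ is $1$ for $r=1$ and $0$ for
$r\ge2$.
\end{proof}

\subsection{Passing to the abelian quotient}

The following lemma is needed only for Theorem~\ref{main2}. Its proof is
the successive approximation familiar from Serre's argument for finitely
generated pro-$p$ groups.

\begin{lemma}\label{comm}
If $\phi\in1+uH[[u]]$ and $\delta(\phi)=0$, then $\phi$ is a product of
$|S|$ commutators in $H[[u]]^\times$.
\end{lemma}

\begin{proof}
The identity $[ab,c]=[a,bc]+[b,ca]$ gives $[H,H]=\sum_s[e_s,H]$. As
$e_s$ is a unit, every element of $[H,H]$ has the form
$\sum_s(e_sb_se_s^{-1}-b_s)$.

Order $S$. For $g_s\in1+uH[[u]]$ put
$\psi=\prod_se_sg_se_s^{-1}g_s^{-1}$. Suppose that
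$\phi\psi^{-1}\equiv1+au^m\pmod{u^{m+1}}$ for some $m\ge1$, as holds
with $m=1$ when all $g_s=1$. Since $\delta(\phi\psi^{-1})=0$, we have
$ma\in[H,H]$, and so $a=\sum_s(e_sb_se_s^{-1}-b_s)$ for some $b_s\in H$.
Replacing each $g_s$ by $g_s+b_su^m$ makes $\phi\equiv\psi$ modulo
$u^{m+1}$. The $g_s$ obtained by repeating this step converge, and in
the limit $\phi=\psi$.
\end{proof}

\section{Stabilizers of Geodesic Tubes}

This section proves the first assertion of Theorem~\ref{main1}. The
facts about alcoves that we use can be found in
\cite[Chapters V and VI]{Bou}.

\subsection{Alcoves}

Regard the roots as linear forms on a Euclidean space $V$. Then
$W=Q\rtimes W^f$, where $Q\subset V$ is the coroot lattice. The walls
$\alpha=k$, for $(\alpha,k)\in\Phi\times\Z$, cut $V$ into relatively
open \emph{facets} $F$. The hyperplanes $\alpha=0$ cut it into
relatively open cones $\sigma$, the \emph{Weyl facets}, on which $W$
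acts through linear parts. Let $V^+$ be the dominant chamber and
$C_0\subset V^+$ the fundamental alcove.

The group $W$ acts simply transitively on alcoves, and $\ell(x^{-1}y)$
is the number of walls separating $xC_0$ from $yC_0$. Put
$T(xC_0,yC_0)=T_{x^{-1}y}$. This function is $W$-invariant, and
\begin{equation}\label{mult}
T(C,D)\,T(D,G)=T(C,G)
\end{equation}
whenever no wall separates the alcove $D$ from both $C$ and $G$.

Write $C\le_\sigma D$ if, for every $(\alpha,k)$ with $\alpha<k$ on $C$
and $\alpha>k$ on $D$, we have $\alpha>0$ on $\sigma$. For example, this
holds if $D$ meets $C+\sigma$. If $C\le_\sigma D\le_\sigma G$, then no
wall separates $D$ from both $C$ and $G$. Hence lengths add,
\eqref{mult} holds, and $C\le_\sigma G$.

\subsection{Tubes}

A \emph{$\sigma$-tube} is a component of the complement of the walls
$\alpha=k$ with $\alpha|_\sigma=0$. Geodesic tubes are the case where
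$\sigma$ is a ray. Let $V_\sigma$ be the span of $\sigma$. A
$\sigma$-tube has the form $\cT=V_\sigma\times\cD$, where $\cD$ is a
bounded open convex polytope in $\sigma^\perp$.

\begin{lemma}\label{stab}
The stabilizer of $\sigma$ in $W$ is transitive on $\sigma$-tubes. The
stabilizer $\Lambda$ of the pair $(\sigma,\cT)$ acts on the factor
$V_\sigma$ by translations. This identifies $\Lambda$ with the
orthogonal projection of $Q$ to $V_\sigma$, a lattice of rank
$\dim\sigma$.
\end{lemma}

\begin{proof}
We may assume $\sigma=\sum_{\beta\in J}\R_{>0}\om$ with $J\subseteq B$.
The roots vanishing on $\sigma$ form a root system with basis
$B\smallsetminus J$. Its coroot lattice is $Q'=Q\cap\sigma^\perp$; let
$W'$ be its Weyl group. The stabilizer $Q\rtimes W'$ of $\sigma$ acts on
the factor $V_\sigma$ by translations, through the projection of $Q$.
The kernel $Q'\rtimes W'$ of this action is the affine Weyl group of the
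subsystem, so it is simply transitive on $\sigma$-tubes. Thus $\Lambda$
is a complement to the kernel. The projections of the $\beta^\vee$,
$\beta\in J$, form a basis of the image.
\end{proof}

\subsection{Straight generators}

Let $\sigma=\R_{>0}v$ with $v\in W^f\om$. The projection of $\beta^\vee$
to $\R\om$ is $\kappa_\beta\om$. So $\Lambda$ is generated by an element
$w$ that shifts the factor $\R v$ by $\kappa_\beta v$. Every element of
$W$ preserving $\cT$ preserves the \emph{central line} $\cL=\R
v\times\{b\}$, where $b$ is the centroid of $\cD$. Such an element
outside $\Lambda$ reverses $\cL$ and has a fixed point, whereas the
nontrivial elements of $\Lambda$ have none. Hence $w$ is the canonical
generator.

\begin{proposition}\label{straight}
Some geodesic tube of type $\beta$ has a straight generator. Any
straight generator $w$ of type $\beta$ has length $d_\beta$. If its
direction is $\sigma$, then $C_0\le_\sigma wC_0$, and $w$ is the
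canonical generator of the $\sigma$-tube containing $C_0$.
\end{proposition}

\begin{proof}
No wall contains $\cL$, since such a wall would be parallel to $v$ and
meet $\cT$. So $\cL$ meets an alcove, and after moving the tube by $W$
we may assume that it meets $C_0$. As $w$ translates $\cL$ forward, we
get $C_0\le_\sigma wC_0\le_\sigma w^2C_0\le_\sigma\cdots$. Thus $w$ is
straight.

Now let $w$ be any straight generator. Some power $w^m$, $m\ge1$, is a
translation, necessarily by $m\kappa_\beta v$. Counting walls gives
\[
m\,\ell(w)=\ell(w^m)=\sum_{\alpha>0}|\alpha(m\kappa_\beta v)|=m\,d_\beta .
\]
Moreover $C_0\le_\sigma w^mC_0$. By straightness, every wall separating
$C_0$ from $wC_0$ also separates it from $w^mC_0$, so
$C_0\le_\sigma wC_0$. In particular $w$ preserves the $\sigma$-tube
containing $C_0$. It shifts that tube by $\kappa_\beta v$, so it is the
canonical generator.
\end{proof}

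\begin{remark}
The ``direction $\om$'' in \cite[Theorem~1.3]{KY} is to be read up to
$W^f$, as it is in the proof in \cite[\S3.6]{KY}. This is unavoidable.
In type $G_2$, with $\beta=\alpha_2$ long, a generator of direction
exactly $\om$ has as its square the translation by $\om$. The only
reduced word of that translation is $s_0s_2s_1s_2s_1s_2$, so the
generator is not straight.
\end{remark}

\section{The Complex of Positions and Velocities}

We now define the complex from which both sides of the identity will be
read off.

\subsection{Regular cells}

Decompose $V\times V$ into the cells $c=F\times\sigma$. The group $W$
acts on the first factor in the usual way and on the second through
linear parts. Call $c$ \emph{regular} if $F$ lies in a $\sigma$-tube.
For $(x,y)\in c$ and small $\varepsilon>0$, the point $x+\varepsilon y$
then lies in an alcove $\pi(c)$ that depends only on $c$. Explicitly,
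$\alpha>k$ on $\pi(c)$ if and only if either $\alpha>k$ on $F$, or
$\alpha=k$ on $F$ and $\alpha>0$ on $\sigma$.

Faces of non-regular cells are non-regular. So the ordinary boundary,
with non-regular cells discarded, is a differential on integral chains
of oriented regular cells. We write it as
$\partial_0c=\sum_{c'}(c:c')\,c'$.

\begin{lemma}\label{face}
Let $c'=F'\times\sigma'$ be a face of $c=F\times\sigma$, both regular.
\begin{enumerate}
\item[(a)] We have $\pi(c)\le_\sigma\pi(c')$, with equality if $F'=F$.
\item[(b)] If $c$ lies in $\overline{C_0}\times V$ or in
$\overline{V^+}\times\overline{V^+}$, then
\[
T(C_0,\pi(c))\,T(\pi(c),\pi(c'))=T(C_0,\pi(c')).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\alpha<k$ on $\pi(c)$ and $\alpha>k$ on $\pi(c')$. Then
$\alpha\le k$ on $\overline F$ and $\alpha\ge k$ on $F'$, so $\alpha=k$
on $F'$. It follows that $\alpha>0$ on $\sigma'$, hence on $\sigma$, and
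therefore $\alpha<k$ on $F$. This proves (a).

For (b) it suffices, by \eqref{mult}, to show that $\alpha<k$ on $C_0$.
This is clear if $F\subset\overline{C_0}$. In the other case $\alpha$ is
a positive root, because it is positive on $\sigma$. Then
$0\le\alpha<k$ on $F$, so $k\ge1$, and again $\alpha<k$ on $C_0$.
\end{proof}

\subsection{The complex $E$}

Let $E$ be the left $R$-module generated by symbols $[c]$, for oriented
regular cells $c$, with the relations $[-c]=-[c]$ and
$[wc]=\det(w)[c]$ for $w\in W$. Here $wc$ carries the transported
orientation. Since $\pi$ is equivariant, $E$ is free on the finitely
many cells with $\pi(c)=C_0$. Grade $E$ by dimension and put
\[
\partial[c]=\sum_{c'}(c:c')\,T(\pi(c),\pi(c'))\,[c'].
\]
If $c''$ is a regular face of $c'$, then
$\pi(c)\le_\sigma\pi(c')\le_\sigma\pi(c'')$ by Lemma~\ref{face}(a),
because $\sigma'\subset\overline\sigma$. So \eqref{mult} and
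$\partial_0^2=0$ give $\partial^2=0$.

For a possibly infinite integral chain $z=\sum m_c\,c$ of regular cells,
put
\[
\Psi(z)=\sum_c m_c\,T(C_0,\pi(c))\,[c]\in E .
\]
The sum converges $u$-adically, since the fibres of $\pi$ are finite. By
Lemma~\ref{face}(b),
\begin{equation}\label{Psi}
\partial\Psi(z)=\Psi(\partial_0z)\quad\text{if $z$ is supported in }
\overline{C_0}\times V\text{ or in }\overline{V^+}\times\overline{V^+}.
\end{equation}
We identify an oriented polyhedron that is a union of cells with the sum
of its cells of top dimension. Fix an orientation of $V$, and give it to
all open subsets of $V$.

Let $R[n]$ be the module $R$ placed in degree $n$. Define chain maps
$f,g:R[n]\to E$ by
\[
f(1)=\Psi(\{0\}\times V),\qquad g(1)=[C_0\times\{0\}].
\]
Both elements are cycles, by \eqref{Psi}.

\begin{example}
In type $\widetilde A_1$ take $C_0=(0,1)$, and let $s_1,s_0$ be the
reflections in $0,1$. In degree $1$, $E$ has the basis $z=g(1)$,
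$a=[\{0\}\times\R_{>0}]$, $a'=[\{1\}\times\R_{<0}]$. The two cells of
degree $2$ have boundaries $z-a+T_{s_0}a'$ and $-z+a'-T_{s_1}a$. In
homology, therefore,
\[
f(1)=(1+T_{s_1})a=(1+T_{s_1})(1-T_{s_0}T_{s_1})^{-1}(1+T_{s_0})z=P_W\,g(1).
\]
\end{example}

\section{The Alternating Product}

We compute $\tau(f)$ and $\tau(g)$, and then compare $f$ with $g$.

\subsection{Filtering by position}

\begin{proposition}\label{pos}
The map $f$ is an equivalence, and
$\tau(f)=\sum_{I\subsetneq S}(-1)^{|I|}\delta(P_{W_I})$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the chain complex of the simplex $\overline{C_0}$ over
$R$, shifted up by $n$. By \eqref{Psi}, $F\mapsto\Psi(F\times V)$ is a
chain map $\Delta\to E$. The map $f$ is its composite with the inclusion
$R[n]\to\Delta$ of the vertex $0$, and this inclusion is an equivalence
defined over $\Z$.

Filter $\Delta$ and $E$ by $\dim F$. The graded map splits into one
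summand for each face $F$ of $C_0$. Let $W_I$, $I\subsetneq S$, be the
stabilizer of $F$, so that $\dim F=n-|I|$. Let $U\subseteq V$ be the
open convex cone of vectors pointing from $F$ into $C_0$.

The summand of $E$ has the basis $[F\times\sigma]$, $\sigma\subset U$.
By Lemma~\ref{face}(a), all factors $T$ in its differential equal $1$.
Up to a shift, it is therefore the cellular Borel--Moore complex of
$U\cong\R^n$. So the inclusion of its fundamental cycle $[F\times U]$,
of degree $2n-|I|$, is an equivalence defined over $\Z$.

The cones $wU$, $w\in W_I$, tile $V$, and $\pi=wC_0$ on $F\times wU$.
Also $[F\times wU]=[F\times U]$, because $w$ fixes $F$ pointwise and
changes the orientation of $V$ by $\det w$. Hence
\begin{equation}\label{PI}
\Psi(F\times V)=P_{W_I}[F\times U].
\end{equation}
This summand thus has torsion $(-1)^{|I|}\delta(P_{W_I})$, and (T3)
finishes the proof.
\end{proof}

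\subsection{Filtering by velocity}\label{velocity}

For each $\beta\in B$, fix any straight generator $w_\beta$ of type
$\beta$.

\begin{proposition}\label{vel}
The map $g$ is an equivalence, and
$\tau(g)=(-1)^n\sum_{\beta\in B}\delta(1-T_{w_\beta})$.
\end{proposition}

\begin{proof}
Filter $E$ by $\dim\sigma$. The graded complex has one summand
$E_\sigma$ for each $W^f$-orbit of Weyl facets, and $g$ identifies
$R[n]$ with $E_{\{0\}}$. Let $r=\dim\sigma\ge1$, let
$\cT=V_\sigma\times\cD$ be the $\sigma$-tube containing $C_0$, and let
$\Lambda\simeq\Z^r$ be as in Lemma~\ref{stab}. By that lemma, $E_\sigma$
has the basis $[F\times\sigma]$, with $F\subset\cT$ taken modulo
$\Lambda$.

Let $K$ be the complex of finite integral chains of the cells
$F\times\sigma$, $F\subset\cT$, with the boundary taken in the first
factor. Let $\lambda\in\Lambda$ act by $c\mapsto\det(\lambda)\lambda c$.
Then $K$ is free of finite rank over $\Z[\Lambda]$, and it is the chain
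complex of the pair $(\overline\cT,\partial\cT)$ shifted up by $r$. Its
only homology is $H_{n-r}(\overline\cD,\partial\cD)=\Z$, in degree $n$.
The action on it is trivial, since $\lambda$ changes the orientation of
$\cD$ by $\det\lambda$.

Finitely many alcoves in $\cT$ always have a common upper bound
$G\subset\cT$ for $\le_\sigma$: translate one of them by a large
multiple of a vector in $Q\cap\sigma$. For alcoves $C,D\subset\cT$ put
\[
\theta(C,D)=T(C,G)\,T(D,G)^{-1}.
\]
By \eqref{mult}, this monomial does not depend on the upper bound $G$.
It is $\Lambda$-invariant, satisfies
$\theta(C,D)\theta(D,D')=\theta(C,D')$, and equals $T(C,D)$ when
$C\le_\sigma D$. Hence $\theta(\lambda)=\theta(C_0,\lambda C_0)$ is a
homomorphism, of positive degree on $Q\cap\sigma\subset\Lambda$. By
Lemma~\ref{face}(a), the map
\[
R\otimes_\theta K\longrightarrow E_\sigma,\qquad
1\otimes c\longmapsto\theta(C_0,\pi(c))\,[c],
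\]
is an isomorphism of complexes. It rescales basis elements by monomials,
so its torsion is $0$.

By Lemma~\ref{torus}, $E_\sigma$ is acyclic, and $\tau(E_\sigma)=0$ if
$r\ge2$. The orbits of rays are indexed by $B$. Represent the orbit of
type $\beta$ by the direction of $w_\beta$. Then
$\Lambda=\langle w_\beta\rangle$ and $\theta(w_\beta)=T_{w_\beta}$ by
Proposition~\ref{straight}, so
$\tau(E_\sigma)=(-1)^n\delta(1-T_{w_\beta})$. Now apply (T3).
\end{proof}

\subsection{Comparing the two cycles}

\begin{proposition}\label{compare}
The cycle $f(1)$ is homologous to $\pm P_W\,g(1)$.
\end{proposition}

\begin{proof}
We trade velocity for position one coordinate at a time. Write
$B=\{\alpha_1,\dots,\alpha_n\}$, and use the coordinates
$x_j=\alpha_j(x)$, $y_j=\alpha_j(y)$ on $V\times V$. In
$\overline{V^+}\times\overline{V^+}=\R_{\ge0}^{2n}$, consider the
orthants
\begin{align*}
a_i&\quad\text{with free coordinates }x_1,\dots,x_i,\,y_{i+1},\dots,y_n
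&&(0\le i\le n),\\
b_i&\quad\text{with free coordinates }x_1,\dots,x_i,\,y_i,\dots,y_n
&&(1\le i\le n).
\end{align*}
Each is a union of cells, and its cells of top dimension are regular.
Two of the codimension-one faces of $b_i$ are $a_{i-1}$ and $a_i$. Each
of the others satisfies $x_j=y_j=0$ for some $j$, so it contains no
regular cell. Thus $\partial_0b_i=\pm a_{i-1}\pm a_i$, and by
\eqref{Psi} the cycle $\Psi(a_0)$ is homologous to $\pm\Psi(a_n)$.

Now $a_0=\{0\}\times\overline{V^+}$, so $f(1)=P_{W^f}\Psi(a_0)$ by
\eqref{PI}. Also $a_n=\overline{V^+}\times\{0\}$, so
$\Psi(a_n)=P_Y\,g(1)$ with $Y=\{w:wC_0\subset V^+\}$. The set $Y$
consists of the shortest representatives of $W^f\backslash W$, and
therefore $P_{W^f}P_Y=P_W$.
\end{proof}

\subsection{The proof of Theorems~\ref{main1} and \ref{main2}}

By Proposition~\ref{compare}, $f$ is homotopic to the composite of $g$
with the automorphism $1\mapsto\pm P_W$ of $R[n]$. So
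$\tau(f)=\tau(g)+(-1)^n\delta(P_W)$. Substitute Propositions~\ref{pos}
and~\ref{vel}. Since $|S|=n+1$, and
$P_{\bbT_\beta}=(1-T_{w_\beta})^{-1}$ by straightness, we obtain
\begin{equation}\label{final}
\sum_{I\subseteq S}(-1)^{|S\smallsetminus I|}\,\delta(P_{W_I})
=\sum_{\beta\in B}\delta(P_{\bbT_\beta}).
\end{equation}

Take $H=\Q$. Then \eqref{final} says that the two sides of the identity
in Theorem~\ref{main1} have the same logarithmic derivative. Both have
constant term $1$, so they are equal. The existence and the length of
$w_\beta$ were established in Proposition~\ref{straight}, and
$p_{\bbT_\beta}=(1-u^{d_\beta})^{-1}$. Finally, a product
$\prod_i(1-u^{d_i})$ determines the multiset $\{d_i\}$: its lowest
nonconstant term gives the smallest $d_i$, and that factor can be
divided out. Comparison with \eqref{KM} completes the proof of
Theorem~\ref{main1}.

Take $H$ to be the Hecke algebra. Multiply out the quotient of the two
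sides of Theorem~\ref{main2} in any order. The result lies in
$1+uH[[u]]$, and $\delta$ vanishes on it by \eqref{final}. By
Lemma~\ref{comm} it is a product of commutators. This proves
Theorem~\ref{main2}. \qed

\end{document}
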